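\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ch}{\mathrm{Ch}_{\Z}}
\newcommand{\DZ}{\mathsf{D}(\Z)}
\newcommand{\rmod}{\mathrm{mod}\text{-}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tick}{\ding{51}}
\newcommand{\cross}{\ding{56}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
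\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{A short comparison of the levels of algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishak, Roitzheim and Williamson which compares four meanings of ``algebraic'' for a stable model category. A ring of $2\times 2$ matrices and a direct proof that Franke's functor is exact replace the algebraic model for $E(1)$-local spectra, and a graded field replaces a counterexample which is incorrect in the original.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A stable homotopy theory may resemble chain complexes in its enrichment, in its triangulation, or in the way spectra act on it. Ishak, Roitzheim and Williamson~\cite{IRW} compare these possibilities, and draw their counterexamples from chromatic homotopy theory. The goal of this paper is to prove their comparison theorem directly from a few classical calculations.

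\subsection*{Notions of algebraicity}
Let $\C$ be a stable model category. Its homotopy category is a closed module over $\Ho(\Sp)$ by~\cite{Lenhardt}, and we write $X\wedge E$ for the action. Following~\cite{IRW}, we say that $\C$
\begin{itemize}
\item is \emph{algebraic} if a zig-zag of Quillen equivalences connects it to a combinatorial $\Ch$-enriched model category;
\item is \emph{triangulated algebraic} if $\Ho(\C)$ is, as a triangulated category, the stable category of a Frobenius category up to equivalence;
\item has a \emph{$\DZ$-action} if the action of $\Ho(\Sp)$ is isomorphic to the restriction of a closed $\DZ$-module structure $\odot$ along $H\Z\wedge-$;
\item has \emph{trivial $\Ho(\Sp)$-action} if $X\wedge\alpha=0$ for all $X\in\Ho(\C)$ and $\alpha\in\pi_{>0}(\s)$.
\end{itemize}

\subsection*{Relating the different notions}
The result we prove is the second theorem in the introduction of~\cite{IRW}.

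\begin{thm*}
The following hold for stable model categories.
\begin{enumerate}
\item[(i)] (\ref{prop:dz} and \ref{ex:K}) Being algebraic implies having a $\DZ$-action, but not conversely.
\item[(ii)] (\ref{lem:kill} and \ref{ex:KU}) Having a $\DZ$-action implies having trivial $\Ho(\Sp)$-action, but not conversely.
\item[(iii)] (\ref{prop:frob} and \ref{ex:K}) Being algebraic implies being triangulated algebraic, but not conversely.
\item[(iv)] (\ref{ex:T}) There is a triangulated algebraic model category which has neither a $\DZ$-action nor trivial $\Ho(\Sp)$-action.
\end{enumerate}
All the counterexamples may be taken to be categories of modules over ring spectra.
\end{thm*}

The deepest input in~\cite{IRW} occurs in part (iv). The example there is the category of $E(1)$-local spectra, and it relies on Franke's algebraic model in terms of comodules~\cite{Franke}. Franke's argument has a gap, namely in showing that his functor preserves certain triangles~\cite[Remark 6.3.1]{Pat12}. Patchkoria~\cite{Pat17} closed it in low homological dimensions, and Patchkoria and Pstr\k{a}gowski~\cite{PP} proved the general theorem by means of derived $\infty$-categories and Goerss--Hopkins theory. A more direct version is due to Rizzardo, Symons and Van den Bergh~\cite{RSV}, but it concerns $A_\infty$-categories over a field and so cannot give (iv).

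We make two simplifications. Firstly, we enlarge Franke's category of diagrams so that it contains the cofibres one needs. His functor then preserves all triangles for formal reasons, and it is an equivalence by inspection of one generator. This gives a complete proof of his theorem for module categories, with no obstruction theory; see Section~\ref{sec:franke}. Secondly, the module case suffices, because $\alpha_1$ already acts nontrivially on a module over a triangular matrix ring made of Eilenberg--Mac~Lane spectra. Comodules and their model structures are therefore not needed. Nor do we use the nilpotence theorem, Morita theory or local homology.

Part (i) also requires a correction. The category proposed in~\cite[Example 5.15]{IRW} as a counterexample to the converse has no $\DZ$-action, see Remark~\ref{rem:ku}. We construct a replacement in Section~\ref{sec:field}. The first theorem in the introduction of~\cite{IRW}, which lists criteria for the individual notions, is neither used nor reproved here; Remark~\ref{rem:generator} shows that one of those criteria fails for general ring spectra.

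\subsection*{Conventions}
Ring spectra are associative, modules are right modules, and all constructions are derived. We work in underlying $\infty$-categories~\cite{HA}, and write $\Hom$ for mapping spectra. Thus $X\wedge E$ is the usual tensor with a spectrum. This agrees with the action of~\cite{Lenhardt} whenever $\C$ is Quillen equivalent to a spectral model category, which covers our examples and all algebraic model categories~\cite{Dugger}. Our only statement about other model categories is Lemma~\ref{lem:kill}, and it does not depend on how the action is constructed.

We quote three calculations.
\begin{enumerate}
\item[(A)] The groups $\pi_i(\s)$ are finite for $i>0$, and their first $5$-torsion is a copy of $\Z/5$ in degree $7$, generated by $\alpha_1$~\cite{Serre}.
\item[(B)] The Moore spectrum $\s/3$ admits a $KU$-equivalence $\phi\colon\Sigma^4\s/3\to\s/3$~\cite[Theorem 1.7]{Adams}.
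\item[(C)] For $k=H\F_2$, the ring $\mathrm{THH}^*(\F_2)=\Ext^*_{k\wedge k^\op}(k,k)$ is a divided power algebra over $\F_2$ on a class of degree $2$; see~\cite[7.3]{FLS} and~\cite[Example 4.2]{DStop}. In particular, its nonzero elements $u$ and $v$ of degrees $2$ and $4$ satisfy $u^2=0$ and $uv\neq0$.
\end{enumerate}

\section{Algebraic model categories and their actions}

In this section we prove the three implications. None of them needs a compact generator.

\begin{lemma}\label{lem:kill}
Suppose that $\C$ has a $\DZ$-action, and let $f$ be a map of spectra such that $H\Z\wedge f=0$ in $\DZ$. Then $X\wedge f=0$ for all $X\in\Ho(\C)$. In particular, $\C$ has trivial $\Ho(\Sp)$-action.
\end{lemma}
\begin{proof}
The map $X\wedge f$ is isomorphic to $X\odot(H\Z\wedge f)$, and the left adjoint $X\odot-$ preserves zero maps. For the last claim, every map $\Sigma^i\Z\to\Z$ in $\DZ$ with $i>0$ is zero.
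\end{proof}

The second assertion of the next result is due to Dugger and Shipley~\cite{DSadd}.

\begin{prop}\label{prop:dz}
If $\C$ is algebraic, then it has a $\DZ$-action, and the endomorphism ring spectrum of each object underlies an $H\Z$-algebra.
\end{prop}
\begin{proof}
We may assume that $\C$ is combinatorial and $\Ch$-enriched. Cofibrant complexes act on the cofibrant objects of $\C$, preserving weak equivalences. Since inverting weak equivalences commutes with finite products~\cite[\S4.1.7]{HA}, the derived $\infty$-category of $\Z$ acts on the presentable $\infty$-category underlying $\C$. The former is the monoidal $\infty$-category of $H\Z$-modules~\cite[Theorem 7.1.2.13]{HA}. The action comes from a Quillen bifunctor, so it preserves colimits in each variable. Hence it is closed, and its endomorphism objects are $H\Z$-algebras~\cite[\S4.7.1]{HA}.

A presentable stable $\infty$-category has only one colimit-preserving action of spectra~\cite[Proposition 4.8.2.18]{HA}, so restriction along $H\Z\wedge-$ recovers the canonical one. By adjunction, the endomorphism $H\Z$-algebras forget to the endomorphism ring spectra.
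\end{proof}

\begin{prop}\label{prop:frob}
If $\C$ is algebraic, then it is triangulated algebraic.
\end{prop}
\begin{proof}
We may assume that $\C$ is $\Ch$-enriched. Let $\mathcal{B}$ be the dg-category of its bifibrant objects. Tensoring with a finite complex of finitely generated free groups is the same as cotensoring with the dual complex. In particular, $\mathcal{B}$ is closed under shifts. It is also closed under cones. Indeed, let $D=\Cone(\mathrm{id}_\Z)$. The cone of a map $X\to Y$ in $\mathcal{B}$ is obtained by pushing out the cofibration $X\to X\otimes D$ to $Y$, and also by pulling back the fibration $Y\otimes D\to Y[1]$ to $X[1]$.

For any dg-category closed under shifts and cones, the graded split sequences make $Z^0\mathcal{B}$ a Frobenius category. Its stable category is $H^0\mathcal{B}$, triangulated by the cone sequences~\cite[\S2]{Keller}. Tensoring with the cellular chains of an interval gives cylinder objects in $\C$. Homotopies and cofibre sequences formed with these cylinders are chain homotopies and cone sequences, so $H^0\mathcal{B}\simeq\Ho(\C)$ as triangulated categories.
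\end{proof}

\section{Franke's theorem via marked complexes}\label{sec:franke}

In this section we prove the following form of Franke's theorem, compare~\cite[Corollary 8.3]{PP}. Our contribution is the proof.

\begin{thm}\label{thm:franke}
Let $N\geq2$, and let $R$ be a ring spectrum such that $R_*=\pi_*R$ is concentrated in degrees divisible by $N$ and has graded global dimension at most $N-2$. Then there is a triangulated equivalence $\mathsf{D}(R_*)\simeq\Ho(\rmod R)$. In particular, $\rmod R$ is triangulated algebraic.
\end{thm}

Here $\mathsf{D}(R_*)$ is the derived category of differential graded $R_*$-modules, which we call \emph{complexes}. We fix $R$ and $N$ for the rest of the section.

\subsection{Pure modules}
A graded $R_*$-module is \emph{pure of phase $i\in\Z/N$} if it is concentrated in degrees congruent to $i$. An $R$-module is pure of phase $i$ if its homotopy is. The following lemma is standard, see~\cite{Franke,Pat12}.

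\begin{lemma}\label{lem:pure}
The functor $\pi_*$ is an equivalence from the homotopy category of pure $R$-modules of phase $i$ to the category of pure $R_*$-modules of phase $i$. Moreover, $\pi_1\Hom(X,Y)=0$ if $X$ and $Y$ are pure of the same phase.
\end{lemma}
\begin{proof}
In the universal coefficient spectral sequence~\cite[IV.4.1]{EKMM}
\[\Ext^s_{R_*}(\Sigma^t\pi_*X,\pi_*Y)\Longrightarrow\pi_{t-s}\Hom(X,Y),\]
a nonzero term has $N\mid t$ and $0\leq s\leq N-2$. So there is no term in total degree $1$, only $s=0$ occurs in degree $0$, and only $s=1$ occurs in degree $-1$. Differentials raise $s$ by at least $2$, which proves full faithfulness and the last claim.

Now the cokernel of an injection between realizable pure modules of phase $i$ is realized by a cofibre. Free modules are realizable, and by the Eilenberg swindle every projective is the cokernel of an injection of free modules of the same phase. Induction on projective dimension finishes the proof.
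\end{proof}

\subsection{Marked complexes}
We write $B\subseteq Z$ for the boundaries and cycles of a complex $C$.

\begin{defi}
A \emph{marked complex} is a complex $C$ with a graded submodule $Q$ such that $B\subseteq Q\subseteq Z$. Morphisms are chain maps which preserve the markings.
\end{defi}

After splitting into phases, a marked complex is the same as a family of injections $Q_i\to C_i$ of pure modules of phase $i$, together with arbitrary maps $C_i/Q_i\to\Sigma Q_{i-1}$. This description imposes no relations, so it is easy to imitate with spectra. Let $\D$ be the $\infty$-category of families of maps of $R$-modules
\[X=\big(a_i\colon A_i\to X_i,\quad b_i\colon X_i/A_i\to\Sigma A_{i-1}\big)_{i\in\Z/N},\]
where $X_i/A_i$ is the cofibre of $a_i$. Formally, $\D$ is the lax equalizer of two exact functors on a product of arrow categories. It is therefore stable, with cofibres computed termwise~\cite[Proposition II.1.5]{NS}.

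Let $\cL\subseteq\Ho(\D)$ be the full subcategory in which $A_i$ and $X_i/A_i$ are pure of phase $i$ for all $i$. For such an object the connecting map $X_i/A_i\to\Sigma A_i$ is zero on homotopy, as the phases differ. Hence $\pi_*a_i$ is injective, $X_i$ is pure of phase $i$, and applying $\pi_*$ gives a marked complex.

\begin{lemma}\label{lem:lift}
The functor $\pi_*$ is an equivalence from $\cL$ to the category of marked complexes.
\end{lemma}
\begin{proof}
To realize a marked complex, use Lemma~\ref{lem:pure} to choose first the $a_i$ and then the $b_i$. For $X,X'\in\cL$ there are fibre sequences
\begin{gather*}
\Hom(a_i,a_i')\to\Hom(A_i,A_i')\times\Hom(X_i,X_i')\to\Hom(A_i,X_i'),\\
\Hom_\D(X,X')\to\prod_i\Hom(a_i,a_i')\to\prod_i\Hom(X_i/A_i,\Sigma A_{i-1}'),
\end{gather*}
in which the second maps take the difference of the two composites round a square. The right hand terms have $\pi_1=0$ by Lemma~\ref{lem:pure}, so in each sequence $\pi_0$ of the fibre is the kernel of the map on $\pi_0$. By Lemma~\ref{lem:pure} again, this identifies $[X,X']$ with the group of maps of marked complexes.
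\end{proof}

\subsection{The realization functor}
For $X\in\D$, let $W_i$ be the fibre of the composite $X_i\to X_i/A_i\to\Sigma A_{i-1}$. It receives a boundary map $r_i\colon A_{i-1}\to W_i$, and the canonical nullhomotopy on $A_i$ gives a lift $l_i\colon A_i\to W_i$ of $a_i$. We define an exact functor from $\D$ to $R$-modules by
\[|X|=\mathrm{cofib}\Big(l-r\colon\bigoplus_iA_i\longrightarrow\bigoplus_iW_i\Big).\]
When $X$ realizes a complex marked by $Q=B$, this is the homotopy colimit of Franke's crowned diagram. The next lemma shows that any other marking serves equally well.

\begin{lemma}\label{lem:homology}
If $X\in\cL$ has homotopy $(C,Q)$, then there is a natural isomorphism of $R_*$-modules $\pi_*|X|\cong H_*C$.
\end{lemma}
\begin{proof}
The long exact sequence expresses $\pi_*W_i$ as an extension of $Z_i$ by $(Q/B)_{i-1}$. These have different phases, so the extension splits canonically. On homotopy, $l-r$ is therefore the map
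\[Q\longrightarrow Z\oplus Q/B,\qquad q\longmapsto(q,-\bar q).\]
It is injective, and $(z,\bar q)\mapsto\bar z+\bar q$ identifies its cokernel with $Z/B$.
\end{proof}

Choose an inverse $G$ to the equivalence of Lemma~\ref{lem:lift}, and put $F(C)=|G(C,Z)|$. This is an additive functor from complexes to $\Ho(\rmod R)$ with $\pi_*F\cong H_*$. For every marking $Q$, the natural map $|G(C,Q)|\to F(C)$ is an isomorphism by Lemma~\ref{lem:homology}.

Neither cycles nor boundaries preserve short exact sequences. However, we are now free to choose markings which do, and this is the key step.

\begin{prop}\label{prop:ses}
A short exact sequence of complexes $0\to C'\to C\to C''\to0$ gives a distinguished triangle
\[FC'\to FC\to FC''\xrightarrow{\ \partial\ }\Sigma FC',\]
where $\partial$ is natural in the sequence.
\end{prop}
\begin{proof}
Mark $C'$ and $C$ by their cycles $Z'$ and $Z$, and mark $C''$ by the image $Q''$ of $Z$. Since $Z'=Z\cap C'$, both $Z'\to Z$ and $C'/Z'\to C/Z$ are injective. Hence the cofibre of $G(C',Z')\to G(C,Z)$ lies in $\cL$, and its homotopy is the quotient $(C'',Q'')$. By Lemma~\ref{lem:lift} we may thus choose a distinguished triangle
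\[G(C',Z')\to G(C,Z)\to G(C'',Q'')\to\Sigma G(C',Z')\]
in $\Ho(\D)$ whose first two maps are induced by the given ones.

A map of short exact sequences respects these markings. The induced maps on the first two terms extend to a map of the chosen triangles. Since $C\to C''$ is onto, the third component has the prescribed effect on homotopy, so by Lemma~\ref{lem:lift} it is the map given by $G$. The triangles are therefore natural, and we apply $|-|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:franke}]
What remains is a standard argument. As $\pi_*F\cong H_*$, the functor $F$ descends to $\mathsf{D}(R_*)$ and preserves coproducts. The connecting map of $C\to\Cone(\mathrm{id}_C)\to\Sigma C$ is a natural isomorphism $\theta\colon F\Sigma C\to\Sigma FC$, because the middle term is acyclic. A chain map $f\colon C\to C'$ maps this sequence to $C'\to\Cone(f)\to\Sigma C$, whose connecting map is therefore $\Sigma Ff\circ\theta$. Rotating the resulting triangle shows that $F$ is exact, with suspension isomorphism $-\theta$.

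The module $\pi_*F(R_*)$ is free on one generator of degree $0$, so $F(R_*)\simeq R$. By naturality, $F\colon[R_*,C]\to[R,FC]$ is the isomorphism $H_0C\cong\pi_0FC$. The objects $C'$ such that $F\colon[C',C]\to[FC',FC]$ is bijective for all $C$ form a localizing subcategory containing $R_*$, so $F$ is fully faithful. Its essential image is then localizing and contains $R$, so $F$ is an equivalence. The last claim follows from Proposition~\ref{prop:frob} applied to the category of complexes.
\end{proof}

\section{Examples}

In this section we give the three ring spectra which separate the notions.

\subsection{Complex $K$-theory}
The odd-primary version of our first example appears in~\cite[Example 5.11]{IRW}.

\begin{exam}\label{ex:KU}
Every $\alpha\in\pi_{>0}(\s)$ is torsion by (A), so it maps to zero in $\pi_*KU$. As $KU$ is commutative, $X\wedge\alpha\cong X\wedge_{KU}(KU\wedge\alpha)=0$ for every $KU$-module $X$. Thus $\rmod KU$ has trivial $\Ho(\Sp)$-action.

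On the other hand, let $\phi$ be the map in (B). Then $H\Z\wedge\phi$ is a map $\Sigma^4\Z/3\to\Z/3$ in $\DZ$, so it is zero, whereas $KU\wedge\phi$ is an isomorphism of nonzero modules. By Lemma~\ref{lem:kill}, $\rmod KU$ has no $\DZ$-action.
\end{exam}

\begin{rem}\label{rem:ku}
The same test applies to~\cite[Example 5.15]{IRW}, which asserts a $\DZ$-action on the localizing subcategory of $ku$-modules generated by $H\Z=ku/\beta$. That subcategory contains $X=ku/\beta^3$. On $\pi_*(X\wedge\s/3)=\F_3[\beta]/\beta^3$, the map $X\wedge\phi$ is multiplication by $\pm\beta^2\neq0$, so no such action exists. The argument given there treats modules over the noncommutative ring $\Hom_{ku}(H\Z,H\Z)$ as tensored over themselves.
\end{rem}

\subsection{Triangular matrices}
We next glue two copies of a ring along a bimodule with two homotopy groups. Over a field, this device is used in~\cite{RSV} to produce inequivalent enhancements. Let $H=H\Z_{(5)}$, and consider the $H$-bimodule and the ring spectrum
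\[M=\tau_{\leq8}(H\wedge H),\qquad T=\begin{pmatrix}H&M\\0&H\end{pmatrix}.\]
By (A), the lowest homotopy group of $\overline H=H/\s_{(5)}$ is $\Z/5$ in degree $8$. The right unit $H\to H\wedge H$ is split with cofibre $\overline H\wedge H$. By the Hurewicz theorem we obtain a split cofibre sequence of spectra
\begin{equation}\label{eq:M}
H\longrightarrow M\longrightarrow\tau_{\leq8}\overline H\simeq\Sigma^8H\Z/5.
\end{equation}
The composite of the left unit $H\to M$ with the second map is the projection $H\to\tau_{\leq8}\overline H$.

\begin{exam}\label{ex:T}
We show that $\rmod T$ is triangulated algebraic and that $\alpha_1$ acts nontrivially on it. By Lemma~\ref{lem:kill}, it then has no $\DZ$-action either. Write $P_1=(H\ \ M)$ and $P_2=(0\ \ H)$ for the rows of $T$.

The ring $T_*$ is concentrated in degrees $0$ and $8$, and $M_*$ is a square-zero ideal with quotient $\Z_{(5)}\times\Z_{(5)}$. As $T_*$-modules, the two factors are $S_1=\pi_*P_1/M_*$ and the projective module $S_2=\pi_*P_2$. Since $M_*\cong S_2\oplus\Sigma^8S_2/5$, the module $S_1$ has projective dimension at most $2$. Any graded $T_*$-module is an extension of two modules killed by $M_*$, and each of these has a resolution of length $1$ by sums of shifts of $S_1$ and $S_2$. So $T_*$ has global dimension at most $3$, and Theorem~\ref{thm:franke} applies with $N=8$.

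We have $\Hom(P_i,P_i)=H$, $\Hom(P_2,P_1)=M$ and $\Hom(P_1,P_2)=0$. Let $X$ be the cofibre of the map $P_2\to P_1$ given by $1\in\pi_0M$. Then $\Hom(P_1,X)\simeq H$ and, by~\eqref{eq:M}, $\Hom(P_2,X)\simeq\tau_{\leq8}\overline H$. The map between them is induced by the left unit, so
\[\Hom(X,X)\simeq\mathrm{fib}\big(H\to\tau_{\leq8}\overline H\big)\simeq\tau_{\leq7}\s_{(5)}.\]
The element $\alpha_1$ acts nontrivially on the homotopy of this spectrum. It acts by composition with $X\wedge\alpha_1$, so $X\wedge\alpha_1\neq0$.
\end{exam}

\begin{rem}\label{rem:generator}
The unit of $T$ factors through $H\times H$, so $T\wedge\alpha=0$ for all $\alpha\in\pi_{>0}(\s)$. Hence triviality of the action cannot be tested on a compact generator, contrary to~\cite[Proposition 4.11]{IRW}. One may also replace $H$ by $E=KU_{(5)}$ and $M$ by $E\wedge E$. The resulting ring is $E(1)$-local with even homotopy, so $\alpha_1$ is zero on the free module. Yet $\alpha_1$ has $E$-Adams filtration one, as its $e$-invariant is nonzero~\cite{Adams}, so it is detected in $\Hom(X,X)\simeq\mathrm{fib}(E\to\overline E\wedge E)$. Thus part (iii) of the first theorem in~\cite{IRW} needs a further hypothesis on the ring.
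\end{rem}

\subsection{A graded field}\label{sec:field}
It remains to find a $\DZ$-action which does not come from an algebraic model. Graded fields are a familiar source of inequivalent models for one triangulated category~\cite{Schlichting,RV}. We combine this idea with the observation of Dugger and Shipley~\cite{DStop} that most classes in $\mathrm{THH}^*(\F_p)$ are not defined over $\Z$.

Let $k=H\F_2$, and let $w=uv\colon\Sigma^{-6}k\to k$ be the nonzero map of $k$-bimodules from (C). Let $L$ be its cofibre, and let $y$ generate $\pi_{-5}L$. We will obtain the action because $w$ is a product, and rule out an algebraic model because $w$ is not defined over $\Z$.

\begin{lemma}\label{lem:K}
There is a map of ring spectra $k\to K$ whose underlying bimodule map extends over $L$, such that $\pi_*K=\F_2[y^{\pm1}]$. In particular, $L\simeq\tau_{[-5,0]}K$ as $k$-bimodules.
\end{lemma}
\begin{proof}
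In associative algebras in $k$-bimodules, let $K'$ be the pushout of
\[k\xleftarrow{\ 0\ }\Free(\Sigma^{-6}k)\xrightarrow{\ w\ }k.\]
The resulting nullhomotopy of $w$ gives a map $L\to K'$. Form the same pushout in increasingly filtered bimodules, with $k$ in filtration $0$ and $\Sigma^{-6}k$ in filtration $1$. The colimit and the associated graded are monoidal left adjoints, and the latter sends $w$ to zero. So $K'$ has a multiplicative filtration with first stage $L$ and associated graded $\Free(\Sigma^{-5}k)=\bigoplus_{n\geq0}\Sigma^{-5n}k$. All degrees are multiples of $5$, so there are no differentials and $\pi_*K'=\F_2[y]$. The powers of $y$ satisfy the Ore condition, and we take $K=K'[y^{-1}]$, see~\cite[\S7.2.3]{HA}.
\end{proof}

\begin{lemma}\label{lem:central}
The two maps of spectra $\Sigma^{-5}k\to K$ given by left and right multiplication by $y$ are homotopic.
\end{lemma}
\begin{proof}
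For a $k$-bimodule $Y$ and $x\in\pi_{-5}Y$, write $c(x)\colon\Sigma^{-5}k\to Y$ for the difference of the two multiplications by $x$. It is natural in $Y$ and vanishes for $Y=\Sigma^{-5}k$. The factorization $w=uv$ gives a map of cofibre sequences of bimodules
\[\begin{array}{ccccc}
\Sigma^{-2}k&\longrightarrow&L'&\longrightarrow&\Sigma^{-5}k\\
{\scriptstyle u}\big\downarrow&&\big\downarrow&&\big\Vert\\
k&\longrightarrow&L&\longrightarrow&\Sigma^{-5}k,
\end{array}\]
where $L'$ is the cofibre of $v\colon\Sigma^{-6}k\to\Sigma^{-2}k$. Lift $y$ to $y'\in\pi_{-5}L'$. The map $c(y')$ vanishes in $\Sigma^{-5}k$, so it lifts to $\Sigma^{-2}k$. Hence $c(y)$ factors through $u$. But $u$ is null as a map of one-sided $k$-modules, since $\pi_{-2}k=0$, and so it is null as a map of spectra.
\end{proof}

\begin{prop}\label{prop:Kaction}
The category $\rmod K$ has a $\DZ$-action.
\end{prop}
\begin{proof}
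Every graded $K_*$-module is free, so $\pi_*$ identifies $\Ho(\rmod K)$ with the category of graded $K_*$-modules. This is a closed module over graded $\F_2$-vector spaces, that is, over $\mathsf{D}(\F_2)$. Restricting along the monoidal left adjoint $\DZ\to\mathsf{D}(\F_2)$ gives a closed $\DZ$-module structure
\[V\odot C=V\otimes_{\F_2}H_*(\F_2\otimes^L_\Z C),\]
which is exact in both variables.

For a $K$-module $X$ and a spectrum $E$, the action $X\wedge k\to X$ induces a natural K\"unneth isomorphism
\[\mu\colon\pi_*X\odot(H\Z\wedge E)=\pi_*X\otimes_{\F_2}\pi_*(k\wedge E)\xrightarrow{\ \cong\ }\pi_*(X\wedge E).\]
Since the action of $k$ is unital and associative, we have $\mu(x\otimes1)=x$ and $\mu(\mu(x\otimes h)\otimes h')=\mu(x\otimes(h\times h'))$. The elements $\mu(xy\otimes h)$ and $\mu(x\otimes h)y$ are obtained from $x\wedge h$ by acting on $X$ through the two maps of Lemma~\ref{lem:central}, so they agree. Thus $\mu$ is $K_*$-linear, and it is an isomorphism of $\Ho(\Sp)$-module structures.
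\end{proof}

\begin{prop}\label{prop:notHZ}
The ring spectrum $K$ does not underlie an $H\Z$-algebra.
\end{prop}
\begin{proof}
Suppose that it does. Then $A=\tau_{\geq0}K$ is an $H\Z$-algebra with $\pi_*A=\F_2[z]$, where $z=y^{-1}$. Put $P=A\wedge_{H\Z}A^\op$. By the K\"unneth theorem, $\pi_iP$ is $\F_2$ for $i=0,1$ and zero for $i=2,3,4$, while $\pi_5P$ is spanned by $z\otimes1$ and $1\otimes z$. The ring map $k\to K$ lifts to $A$, so we have maps of connective ring spectra
\[k\wedge k^\op\longrightarrow P\longrightarrow\overline P=\tau_{\leq1}P,\]
all with $\pi_0=\F_2$. Over each of them, extensions of $k$ by $\Sigma^5k$ are classified by $\Ext^6(k,k)$. We show that $w$ lifts to $P$, then that it lifts to $\overline P$, and finally that this is impossible.

Left and right multiplication make $K$ a $P$-module. Its truncations
\[U=\Sigma^5\tau_{[-5,0]}K\qquad\text{and}\qquad V=\tau_{[0,5]}K\]
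are extensions of $k$ by $\Sigma^5k$. Over $k\wedge k^\op$, the first has class $w$ by Lemma~\ref{lem:K}, and the second is split by $k\to A$. So their Baer sum $W$, formed over $P$, restricts to $w$.

Both $z\otimes1$ and $1\otimes z$ act by the nonzero map $\pi_0\to\pi_5$ on each of $U$ and $V$. These maps add under Baer sum, so $\pi_5P$ acts on $\pi_*W$ by zero. In the cofibre sequence
\[W\wedge_P\tau_{\geq5}P\longrightarrow W\longrightarrow W\wedge_P\overline P,\]
the first term has no homotopy below degree $5$, and on $\pi_5$ the first map is the action $\pi_0W\otimes\pi_5P\to\pi_5W$. Hence $W\simeq\tau_{\leq5}(W\wedge_P\overline P)$. So $W$ is restricted from $\overline P$, and $w$ lifts to $\Ext^6_{\overline P}(k,k)$.

There is a triangle $\Sigma k\to\overline P\to k\xrightarrow{\sigma}\Sigma^2k$ of $\overline P$-modules. Mapping it to $\Sigma^nk$ shows that every class of degree $n>0$ in $\Ext^*_{\overline P}(k,k)$ is divisible by $\sigma$, so $\Ext^6_{\overline P}(k,k)$ is spanned by $\sigma^3$. But $\sigma$ restricts to $0$ or $u$, and $u^2=0$. This gives $w=0$, a contradiction.
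\end{proof}

\begin{exam}\label{ex:K}
The category $\rmod K$ has a $\DZ$-action by Proposition~\ref{prop:Kaction}, and it is triangulated algebraic by Theorem~\ref{thm:franke} with $N=5$. The endomorphism ring spectrum of the free module is $K$, so $\rmod K$ is not algebraic by Propositions~\ref{prop:dz} and~\ref{prop:notHZ}.
\end{exam}

\subsection{Summary of the examples}
The table below records the properties we have established. Together with Lemma~\ref{lem:kill} and Propositions~\ref{prop:dz} and~\ref{prop:frob}, it proves the theorem in the introduction. The dash marks a property which we do not need to decide.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
Category&Algebraic&$\DZ$-action&\shortstack{Triangulated\\algebraic}&\shortstack{Trivial\\action}&Ref.\\\hline
$\rmod KU$&\cross&\cross&--&\tick&\ref{ex:KU}\\
$\rmod T$&\cross&\cross&\tick&\cross&\ref{ex:T}\\
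$\rmod K$&\cross&\tick&\tick&\tick&\ref{ex:K}
\end{tabular}
\end{center}

\end{document}
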